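\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsfonts,theorem}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Def}[thm]{Definition}
\newenvironment{pf}{\par\noindent\textit{Proof.}}{\hfill q.e.d.\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbf{M}^3_{\kappa}}
\newcommand{\sn}{\operatorname{sn}_{\kappa}}
\newcommand{\cs}{\operatorname{cs}_{\kappa}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}

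\begin{document}

\title{Generic global rigidity of 3-dimensional cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study whether a 3-dimensional cone-manifold is determined by its cone-angles when these are allowed to exceed $\pi$. On an arbitrary triangulation of a closed 3-manifold, a Euclidean metric with generic edge lengths is shown to be determined up to scale by the unordered list of its cone-angles. The list even determines the triangulation, among all those with the same number of edges. For cone-angles $<2\pi$ we deduce that such a metric is globally rigid among all Euclidean cone-manifolds of its topological type. In the hyperbolic and the spherical case the first statement holds once the volume is added to the list. Non-generic metrics are not covered.
\end{abstract}

\section{Introduction}

A $3$-dimensional cone-manifold $C$ of curvature $\kappa\in\{-1,0,1\}$ is a closed $3$-manifold assembled from finitely many geodesic tetrahedra of curvature $\kappa$. The dihedral angles around an edge add up to its cone-angle. The edges with cone-angle different from $2\pi$ form the singular locus $\Sigma$, and the pair $(C,\Sigma)$ is the topological type. The rigidity problem asks to what extent the topological type and the cone-angles determine the metric.

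For cone-angles $\leq\pi$, the range needed for the Orbifold Theorem \cite{BLP}, the problem is well understood. Local rigidity in the hyperbolic and the non-Seifert spherical case is due to H.~Weiss \cite{We1}, following the work of C.~Hodgson and S.~Kerckhoff on hyperbolic structures singular along links \cite{HK}. Global results were obtained by S.~Kojima \cite{Koj}, by Weiss \cite{We2} and, in the Euclidean case, by J.~Porti and Weiss \cite{PW}.

For cone-angles $<2\pi$, hyperbolic cone-manifolds are still locally rigid \cite{MM,Mon,We3}, and Euclidean ones satisfy an infinitesimal rigidity theorem \cite{MM}. The global arguments, which decrease the angles to zero, break down because singular edges can collide \cite{Yos}. Global theorems are available for convex polyhedra, where the question is Stoker's problem, cf.~\cite{WX,GTW} in the Euclidean and \cite{LX} in the hyperbolic case, and for gluings of ideal or hyperideal tetrahedra \cite{LY}. Beyond $2\pi$ even local rigidity can fail \cite{Izm}.

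In this article we replace the bound on the angles by a genericity assumption on the metric. For a triangulation $T$ with $N$ numbered edges, let $\Len_\kappa(T)\subset\R_+^N$ be the open set of edge lengths $\ell$ for which every tetrahedron can be realized in curvature $\kappa$. Let $C_\kappa(T,\ell)$ be the resulting cone-manifold and $\alpha^T(\ell)\in\R^N_+$ its vector of cone-angles. Our main result is the following.

\begin{thm}\label{main}
For every triangulation $T$ of a closed $3$-manifold there is a nonzero polynomial $f_T\in\Q[\ell_1,\ldots,\ell_N]$ with the following property. Let $\ell\in\Len_0(T)$ with $f_T(\ell)\neq0$. Let $T'$ be a triangulation of any closed $3$-manifold with $N$ edges, numbered in any way, and let $\ell'\in\Len_0(T')$. If
$$\alpha^{T'}(\ell')=\alpha^T(\ell)\,,$$
then there is a simplicial isomorphism $T\to T'$ respecting the numberings, and $\ell'$ is a multiple of $\ell$.
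\end{thm}

Thus the bare list of cone-angles determines the manifold, the triangulation and the metric up to scale. This holds on an open dense set of full measure, in particular whenever the edge lengths are algebraically independent. Some genericity is needed: if a tetrahedron is subdivided from an interior point, moving that point changes edge lengths but no cone-angle.

For cone-angles $<2\pi$ the competitor need not be assumed to be triangulated in the same way.

\begin{thm}[global rigidity]\label{global}
The polynomial $f_T$ can be chosen such that the following holds as well. Let $C=C_0(T,\ell)$ with $f_T(\ell)\neq0$ and $\alpha^T_e(\ell)<2\pi$ for all edges $e$. Let $C'$ be any Euclidean cone-3-manifold admitting a homeomorphism $(C,\Sigma)\to(C',\Sigma')$ which preserves the cone-angles. Then $C'$ is isometric to $C$ after rescaling.
\end{thm}

The angle condition is open. It is satisfied, for example, by the boundary of every simplicial convex $4$-polytope.

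For $\kappa=\pm1$ the cone-angles vary in an open set, and our method needs one more number.

\begin{thm}\label{curved}
Let $\kappa=\pm1$ and let $T$ be a triangulation of a closed $3$-manifold. For almost every $\ell\in\Len_\kappa(T)$, the cone-manifold $C=C_\kappa(T,\ell)$ has the following properties:
\begin{enumerate}
\item If $T'$ has $N$ edges, $\alpha^{T'}(\ell')=\alpha^T(\ell)$ and $\vol C_\kappa(T',\ell')=\vol C$, then there is a simplicial isomorphism $T\to T'$ respecting the numberings, and $\ell'=\ell$.
\item If $\kappa=-1$ and $\alpha^T_e(\ell)<2\pi$ for all $e$, then every hyperbolic cone-3-manifold with the topological type, the cone-angles and the volume of $C$ is isometric to $C$.
\end{enumerate}
\end{thm}

These results fall short of a complete solution of the global rigidity problem for cone-angles $<2\pi$. We do not treat the exceptional metrics, nor singular loci other than the $1$-skeleton of a triangulation, and we do not remove the volume from the second part of Theorem \ref{curved}.

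The main technical step is generic infinitesimal rigidity.

\begin{thm}\label{rank}
For every triangulation $T$ of a closed $3$-manifold, the differential of $\alpha^T:\Len_\kappa(T)\to\R^N$ has, outside a closed set of measure zero, rank $N-1$ if $\kappa=0$ and rank $N$ if $\kappa=\pm1$.
\end{thm}

The Bochner technique of \cite{HK,We1,MM} is not available here, since the cone-angles may be arbitrarily large. Instead we continue the differential analytically to complex edge lengths. We compute its rank near a configuration in which all tetrahedra are flattened into a plane.

By Theorem \ref{rank}, the Euclidean cone-angles sweep out a hypersurface in $\R^N$, and by Schl\"afli's formula its normal vector is $\ell$. At a generic point any competing family must have the same tangent space, hence proportional lengths. Finally, each tetrahedron contributes its own square root to $d\alpha^T$, and these square roots reveal $T$.

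The comparison of tangent spaces at a generic point is R.~Connelly's argument for bar frameworks \cite{Con}, see also \cite{GHT}. The recovery of combinatorics from unlabeled generic data was carried out for frameworks by S.~Gortler, L.~Theran and D.~Thurston \cite{GTT}. G.~Belletti \cite{Bel} used Schl\"afli's formula to pass from volumes to edge lengths of convex hyperbolic polyhedra. Theorem \ref{rank} is in the spirit of H.~Gluck's theorem \cite{Glu} and its analogue for dihedral angles \cite{AR}.

\section{Cone-manifolds}

Let $\M$ be the simply connected space form of curvature $\kappa$. For $\kappa=-1,0,1$, let $\sn(r)$ be $\sinh r$, $r$, $\sin r$ respectively, and let $\cs=\sn'$.

A {\em triangulation} is a finite simplicial complex $T$, with numbered edges, whose underlying space $|T|$ is a closed, connected, oriented $3$-manifold. We denote its $1$-skeleton by $T^{(1)}$. The set $\Len_\kappa(T)$ consists of those $\ell$ whose restriction to each tetrahedron $\sigma$ of $T$ is the length vector of a nondegenerate convex tetrahedron in $\M$. If $\beta_{\sigma,e}$ is the dihedral angle of this tetrahedron at $e$, then
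$$\alpha^T_e=\sum_{\sigma\supset e}\beta_{\sigma,e}\,.$$
A {\em cone-3-manifold} is a length space isometric to some $C_\kappa(T,\ell)$. If the cone-angles along $\Sigma$ are $<2\pi$, then $\Sigma$ is a graph with geodesic edges and vertices of valence $\geq3$, and the cone-angle is constant along each edge, cf.~\cite{We3}.

Schl\"afli's formula \cite{Mil} for a tetrahedron of volume $V$ reads
\begin{equation}\label{schlaefli}
\sum_e\ell_e\,d\beta_e=2\kappa\,dV\,.
\end{equation}
In particular $\beta$ is the gradient of $\sum\ell_e\beta_e-2\kappa V$ with respect to $\ell$, so the matrix $(\partial\beta_e/\partial\ell_f)$ is symmetric.

For $\kappa\leq0$ we also need flat and negatively oriented tetrahedra. Consider quadruples $(p_0,\ldots,p_3)$ in $\M$ with no three points on a geodesic. For an even permutation $(i,j,k,l)$, let $\beta_{ij}\in\R/2\pi\Z$ be the angle of the rotation about the oriented line $p_ip_j$ which takes the half-plane through $p_k$ to the half-plane through $p_l$. Let $V$ be the signed volume of the convex hull. These functions are real-analytic. They have their usual meaning on positively oriented quadruples and change sign under reflections. By continuity, (\ref{schlaefli}) holds for all such quadruples.

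\begin{Def}
Let $\kappa\leq0$. A {\em virtual structure} $y$ on $T$ assigns such a quadruple to the positively ordered vertices of each tetrahedron, in such a way that every edge receives the same length from all tetrahedra containing it.
\end{Def}

A virtual structure has edge lengths $\ell(y)\in\R^N_+$. Summing over the tetrahedra, we obtain cone-angles $\alpha(y)\in(\R/2\pi\Z)^N$ and a volume $V(y)\in\R$.

\section{Algebraic properties of the cone-angles}

Put $x_e=\ell_e^2$ if $\kappa=0$ and $x_e=\cs(\ell_e)$ if $\kappa=\pm1$. For a tetrahedron with vertices $0,1,2,3$, let $g=(g_{ij})_{1\leq i,j\leq3}$ be the Gram matrix of the tangent vectors of length $\sn(\ell_{0i})$ to the edges at the vertex $0$. By the cosine law,
$$
g_{ij}=\tfrac12(x_{0i}+x_{0j}-x_{ij})\quad(\kappa=0)\,,\qquad
g_{ij}=\kappa(x_{ij}-x_{0i}x_{0j})\quad(\kappa=\pm1)\,,
$$
where $\ell_{ii}=0$. Let $D=\det g$, and let $\bar e$ denote the edge opposite to $e$. For $\kappa=0$ we have
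\begin{equation}\label{D0}
4D=\sum_{\rm paths}x_ax_bx_c-\sum_{\rm faces}x_ax_bx_c-\sum_ex_e^2x_{\bar e}\,,
\end{equation}
where the first sum runs over the twelve embedded paths with three edges. For $\kappa=\pm1$, $\kappa D$ is the determinant of $(x_{ij})_{0\leq i,j\leq3}$, so
\begin{equation}\label{D1}
\kappa D=1-\sum_ex_e^2+2\sum_{\rm faces}x_ax_bx_c+(\text{terms of degree }4)\,.
\end{equation}
In each case $D$ is independent of the choice of vertex.

\begin{lemma}\label{irreducible}
$D$ is irreducible in $\C[x]$. Any nonzero multiple of $D$ determines the six edges of the tetrahedron and the four triples of edges which bound faces.
\end{lemma}
\begin{pf}
For $\kappa=0$, the $g_{ij}$ are linear coordinates, and the generic symmetric determinant is irreducible. For $\kappa=\pm1$, the zero set of $D$ consists of the Gram matrices of four vectors on the quadric $z_1^2+z_2^2+z_3^2=1$ in $\C^3$, so it is irreducible. Moreover $D$ is not a proper power, since it restricts to $\kappa(1-x_e^2)$ on a coordinate axis.

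The edges are the variables which occur. In (\ref{D0}) the faces are the squarefree monomials having the same coefficient as the non-squarefree ones. In (\ref{D1}) they are the monomials of degree $3$.
\end{pf}

For the edge $e=01$ put
$$P_e=g_{11}g_{23}-g_{12}g_{13}\,,\quad F_e=g_{11}g_{22}-g_{12}^2\,,\quad F_e'=g_{11}g_{33}-g_{13}^2\,.$$
The last two are the Gram determinants of the faces containing $e$. With $s_e=\sn(\ell_e)$ we have $F_eF_e'=P_e^2+s_e^2D$ and
$$\cos\beta_e=\frac{P_e}{\sqrt{F_eF_e'}}\,,\qquad\sin\beta_e=\frac{s_e\sqrt D}{\sqrt{F_eF_e'}}\,.$$
Therefore
\begin{equation}\label{dbeta}
d\beta_e=\frac{P_e\,d(s_e\sqrt D)-s_e\sqrt D\,dP_e}{F_eF_e'}\,.
\end{equation}

Let $\K$ be the field of functions of $\ell\in\R^N$ generated over $\C$ by all $x_e$ and $s_e$. By (\ref{dbeta}), the Jacobian matrix $H$ of $\alpha^T$ has the form
\begin{equation}\label{H}
H=\sum_{\sigma}\frac{R_\sigma}{\sqrt{D_\sigma}}\,.
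\end{equation}
Here $R_\sigma$ is a symmetric matrix over $\K$ whose denominators are products of Gram determinants of faces. It is nonzero, because dihedral angles are not constant.

\begin{lemma}\label{kummer}
Let $D_1,\ldots,D_m$ be pairwise non-proportional polynomials of the form $D$, each in six of the $N$ variables. On any nonempty connected open subset of $\R^N_+$ where they are positive, the $2^m$ functions $\prod_{j\in J}\sqrt{D_j}$, $J\subset\{1,\ldots,m\}$, are linearly independent over $\K$.
\end{lemma}
\begin{pf}
We have $s_e^2=x_e$ or $s_e^2=\kappa(1-x_e^2)$. By Lemma \ref{irreducible}, the polynomials $s_1^2,\ldots,s_N^2,D_1,\ldots,D_m$ are nonconstant, squarefree and pairwise coprime. Hence they are multiplicatively independent modulo squares in $\C(x)$. By Kummer theory their square roots generate an extension of degree $2^{N+m}$, which has degree $2^m$ over $\K$.
\end{pf}

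\begin{cor}\label{continuation}
Let $\ell\in\C^N$ be a point where no $D_\sigma$ and no Gram determinant of a face vanishes. Suppose that (\ref{H}) has rank $\geq r$ at $\ell$ for some choice of the square roots. Then $H$ has rank $\geq r$ on $\Len_\kappa(T)$ outside a closed set of measure zero.
\end{cor}
\begin{pf}
Expand an $r\times r$ minor which is nonzero at $\ell$ as a $\K$-linear combination of products of distinct $\sqrt{D_\sigma}$. Some coefficient is nonzero. Distinct tetrahedra of $T$ have distinct sets of edges, so Lemma \ref{kummer} applies. The minor is therefore a real-analytic function on $\Len_\kappa(T)$ which vanishes on no open set.
\end{pf}

\section{Infinitesimal rigidity}

In this section we prove Theorem \ref{rank}. Until Section \ref{curvedrank} we assume $\kappa=0$. All Hessians are taken with respect to the coordinates $\ell_e$.

\subsection{Flat tetrahedra}

Let $p_0,\ldots,p_3\in\C$ be four points in the plane, no three of them collinear, and let $\ell^0\in\R^6$ be their distances. Then $g$ has rank $2$, so $D(\ell^0)=0$ and $dD(\ell^0)\neq0$. Moreover $P_e^2=F_eF_e'\neq0$ at $\ell^0$.

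\begin{lemma}\label{normalform}
Near $\ell^0$ there is a nowhere vanishing holomorphic function $k$, real on real points, such that with $\delta=k^2D$ and $\delta^{1/2}=k\sqrt D$,
$$\frac{R}{\sqrt D}=\tfrac34\,\delta^{-1/2}\,d\delta\otimes d\delta+\tfrac32\,\delta^{1/2}\Hess\delta$$
for either choice of $\sqrt D\neq0$.
\end{lemma}
\begin{pf}
Write $u=\sqrt D$ and put $\widetilde\beta_e=\arctan(\ell_eu/P_e)$. Then $\widetilde\beta_e=u\,b_e$, where $b_e$ is holomorphic near $\ell^0$ and $b_e(\ell^0)\neq0$. The differential of $\widetilde\beta_e$ is given by (\ref{dbeta}). Schl\"afli's formula is an identity for the rational matrix $R$, so it also holds for $\widetilde\beta$. Hence $S=\sum\ell_e\widetilde\beta_e$ satisfies $dS=\sum\widetilde\beta_e\,d\ell_e$ and $\Hess S=R/u$.

Write $S=u\phi$ with $\phi$ holomorphic, and let $b=\sum b_e\,d\ell_e$. The equation $dS=ub$ becomes $\phi\,dD=2D(b-d\phi)$. Since $dD\neq0$, we get $\phi=\psi D$ with $\psi$ holomorphic. Then $b=\frac32\psi\,dD+D\,d\psi$, so $\psi(\ell^0)\neq0$. Taking $k=\psi^{1/3}$ gives $S=\delta^{3/2}$, and the formula follows.
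\end{pf}

A displacement $q=(q_0,\ldots,q_3)\in\C^4$ of the points induces a first order variation $v\in\ker d\delta$ of the lengths. Only infinitesimal isometries of the plane induce $v=0$. By counting dimensions, every real $v\in\ker d\delta$ is induced by some $q$.

Let $\lambda_0,\ldots,\lambda_3$ be the signed areas of the faces, so that $\sum\lambda_i=0$ and $\sum\lambda_ip_i=0$. Let $q_{ij}^\perp$ be the component of $q_i-q_j$ orthogonal to $p_i-p_j$, and set
$$Q(q)=\sum_{i<j}\lambda_i\lambda_j\,|q_{ij}^\perp|^2\,.$$

\begin{lemma}\label{Q}
At $\ell^0$, $d\delta$ is a nonzero multiple of $\sum_{i<j}\lambda_i\lambda_j\ell_{ij}\,d\ell_{ij}$, and $\Hess\delta(v,v)$ is a fixed nonzero multiple of $Q(q)$. Furthermore:
\begin{enumerate}
\item If $p_0$ lies inside the triangle $p_1p_2p_3$, then $Q$ is definite on the displacements of $p_0$ alone.
\item If $p_0$ is the center of an equilateral triangle $p_1p_2p_3$, then $Q$ is nondegenerate on the displacements modulo infinitesimal similarities.
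\end{enumerate}
\end{lemma}
\begin{pf}
The relations between the $\lambda_i$ imply $\sum_{i<j}\lambda_i\lambda_j\langle p_i-p_j,q_i-q_j\rangle=0$ for all $q$. This identifies $d\delta$. Along the curve $p+tq$ we have $\delta=0$, and $\ddot\ell_{ij}=|q_{ij}^\perp|^2/\ell_{ij}$ at $t=0$. So $\Hess\delta(v,v)=-d\delta(\ddot\ell)$ is a multiple of $Q(q)$ as claimed. In particular $Q$ is unchanged by adding an infinitesimal isometry to $q$. It is also unchanged by adding a real multiple of $p$.

In case 1, $\lambda_1,\lambda_2,\lambda_3$ have the same sign, which gives definiteness. In case 2, let $p_0=0$, let $p_1,p_2,p_3$ be the cube roots of unity, and rescale $\lambda$ to $(-3,1,1,1)$. Modulo infinitesimal similarities, $q_0=\eta$ and $q_j=\zeta\bar p_j$ for $j=1,2,3$, with unique $\zeta,\eta\in\C$. The three sides contribute $3\sum_j\Im(\zeta p_j)^2$, and the three edges at $p_0$ contribute $-3\sum_j\Im((\zeta+\bar\eta)p_j)^2$. Thus
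$$Q=\tfrac92\left(|\zeta|^2-|\zeta+\bar\eta|^2\right),$$
which is nondegenerate.
\end{pf}

\subsection{Planar structures}

We now flatten all tetrahedra of $T$ at once. To avoid obstructions coming from $H^1(|T|,\R)$, we allow a generic rotational holonomy.

Let $\widetilde T$ be the universal cover and $\Gamma$ its deck group. For $a\in\Hom(\Gamma,\R)$, let $Z(a)$ be the space of $\C$-valued simplicial $1$-cocycles $z$ on $\widetilde T$ with
$$z(\gamma e)=\exp(ia(\gamma))\,z(e)\qquad\text{for all }\gamma\in\Gamma\,.$$
The numbers $|z(e)|$ form a length vector on $T$ at which all $D_\sigma$ vanish. The space $Z(a)$ is the kernel of a finite matrix depending analytically on $a$. Fix $a$ such that this matrix has maximal rank. Near $a$ the kernels then form a vector bundle.

Choose a point of $\C$ for one lift of each vertex of $T$, and extend by $p(\gamma w)=\exp(ia(\gamma))p(w)$. The coboundary $dp$ lies in $Z(a)$. The four vertices of a tetrahedron of $\widetilde T$ belong to distinct orbits, so their positions can be prescribed freely. We always assume that no three of them are collinear, which excludes a proper algebraic set of $p$.

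Let $\ell^0=|dp|$. With $\delta_\sigma$ from Lemma \ref{normalform}, define
$$n_\sigma=d\delta_\sigma(\ell^0)\,,\qquad K=\bigcap_\sigma\ker n_\sigma\subset\R^N\,,\qquad B(c)=\sum_\sigma c_\sigma\Hess\delta_\sigma(\ell^0)\big|_K\,,$$
where $c=(c_\sigma)$ is a family of complex numbers.

\begin{lemma}\label{unobstructed}
The form $B(c)$ depends only on the covector $\omega=\sum c_\sigma n_\sigma$.
\end{lemma}
\begin{pf}
It suffices to show that each $v\in K$ is the velocity at $\ell^0$ of a curve $\ell(t)$ along which all $\delta_\sigma$ vanish. Differentiating twice then gives $B(c)(v,v)=-\omega(\ddot\ell(0))$.

On each tetrahedron $\sigma$ of $\widetilde T$ choose a displacement $q_\sigma$ inducing $v$. If $\sigma$ and $\tau$ share a face, then on this face $q_\sigma-q_\tau$ agrees with a unique infinitesimal isometry $\xi_{\sigma\tau}$ of the plane. The sum of the $\xi_{\sigma\tau}$ around an edge vanishes at both endpoints of the edge, hence is zero. So $\xi$ is a $1$-cocycle on the dual cell complex of $\widetilde T$, and therefore a coboundary. After correcting the $q_\sigma$, they fit together to a displacement $q$ of all vertices of $\widetilde T$. It is unique up to one infinitesimal isometry.

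For $\gamma\in\Gamma$, the displacement $\exp(-ia(\gamma))\,q\circ\gamma$ induces $v$ as well. Hence
$$dq(\gamma e)=\exp(ia(\gamma))\bigl(dq(e)+ib(\gamma)\,dp(e)\bigr)$$
with $b(\gamma)\in\R$. Dividing by $dp(\gamma e)$ shows that $b$ is a homomorphism. Choose a smooth curve $z_t\in Z(a+tb)$ with $z_0=dp$. Its derivative $\dot z_0$ obeys the same transformation rule as $dq$, so $dq-\dot z_0\in Z(a)$. Extend this difference to a smooth curve $w_t\in Z(a+tb)$. Then $\ell(t)=|z_t+tw_t|$ is the required curve.
\end{pf}

Order the tetrahedra $\sigma_1,\ldots,\sigma_m$ of $T$ such that each $\sigma_j$ with $j\geq2$ shares a face with an earlier one. Fix an edge $e_0$ of $\sigma_1$ and let $K_0=\{v\in K\,|\,v_{e_0}=0\}$. This is a complement in $K$ to the scaling direction $\R\ell^0$.

\begin{lemma}\label{nondegenerate}
For generic $p$ there is a family $c$ such that $B(c)$ is nondegenerate on $K_0$.
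\end{lemma}
\begin{pf}
Let $K_j\subset K_0$ consist of the vectors vanishing on all edges of $\sigma_1,\ldots,\sigma_j$, so that $K_m=0$. Let $Q_j$ be the form $Q$ of $\sigma_j$, viewed as a bilinear form on $K$. It vanishes if one argument lies in $K_j$. We claim that for generic $p$ it is nondegenerate on $K_{j-1}/K_j$.

Use the coordinates $\ell^0_ev_e$. By Lemma \ref{Q}, the equations of $K_j$ and the form $Q_j$ then depend rationally on the real and imaginary parts of $p$. Outside a proper algebraic set, the spaces $K_j$ have constant dimension and compatible bases depending rationally on $p$. The determinant of $Q_j$ on $K_{j-1}/K_j$ is thus a rational function of $p$. It is enough to show, for each $j$ separately, that it is nonzero on some open set.

For $j=1$, the quotient is the space of all displacements of the vertices of $\sigma_1$ modulo infinitesimal similarities. So part 2 of Lemma \ref{Q} applies. For $j\geq2$, a vector in $K_{j-1}$ vanishes on a face of $\sigma_j$. The quotient therefore embeds in the space of displacements of the opposite vertex alone. By part 1 of Lemma \ref{Q}, $Q_j$ is definite on it whenever that vertex lies inside the face. This proves the claim.

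Write $K_{j-1}=W_j\oplus K_j$. The $(W_i,W_k)$-block of $\sum_jt^jQ_j$ is $O(t^{\max(i,k)})$. Divide it by $t^{(i+k)/2}$ and let $t\to0$. The limit is block diagonal with the nondegenerate blocks $Q_i|_{W_i}$. So $\sum_jt^jQ_j$ is nondegenerate on $K_0$ for small $t>0$. By Lemma \ref{Q} it is of the form $B(c)$.
\end{pf}

\subsection{The Euclidean case}

\begin{prop}\label{rank0}
For $\kappa=0$, $H$ has rank $N-1$ on $\Len_0(T)$ outside a closed set of measure zero.
\end{prop}
\begin{pf}
Scaling does not change angles, so the rank is at most $N-1$. Fix $p$ as in Lemma \ref{nondegenerate}, complexify all vector spaces, and choose a complement $W$ of $K$ in $\C^N$. Pick $y\in\C^N$ with $n_\sigma(y)\neq0$ for all $\sigma$, and choose square roots $c_\sigma=\sqrt{n_\sigma(y)}$. Consider the form
$$A=\sum_\sigma c_\sigma^{-1}\,n_\sigma\otimes n_\sigma\qquad\text{on }W\,.$$
The $n_\sigma$ span $W^*$. By the Cauchy--Binet formula, $\det A$ is a nonzero polynomial in the $c_\sigma^{-1}$, of degree at most one in each. Hence the signs of the $c_\sigma$ can be chosen such that $A$ is nondegenerate.

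The differential of the locally defined map $y\mapsto\omega=\sum c_\sigma(y)n_\sigma\in W^*$ restricts to $\frac12A$ on $W$, so this map is open. By Lemmas \ref{unobstructed} and \ref{nondegenerate}, $B$ is nondegenerate on $K_0$ for all $\omega$ outside a proper algebraic set. After perturbing $y$, both $A$ and $B(c)|_{K_0}$ are therefore nondegenerate.

Now evaluate (\ref{H}) at $\ell^0+\varepsilon^2y$, with the square roots chosen such that $\delta_\sigma^{1/2}=\varepsilon c_\sigma+O(\varepsilon^3)$. For $v\in K$ we have $d\delta_\sigma(v)=O(\varepsilon^2)$ at this point. By Lemma \ref{normalform}, the restriction of $H$ to $W\oplus K_0$ is
$$
\left[\begin{array}{cc}
\frac34\varepsilon^{-1}A+O(\varepsilon)&O(\varepsilon)\vspace{1mm}\\
O(\varepsilon)&\frac32\varepsilon B(c)+O(\varepsilon^3)
\end{array}\right].
$$
This is nondegenerate for small $\varepsilon>0$. Corollary \ref{continuation} finishes the proof.
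\end{pf}

\subsection{The hyperbolic and the spherical case}\label{curvedrank}

\begin{prop}\label{rank1}
For $\kappa=\pm1$, $H$ has rank $N$ on $\Len_\kappa(T)$ outside a closed set of measure zero.
\end{prop}
\begin{pf}
Choose $\ell\in\Len_0(T)$ at which the Euclidean Jacobian $H_0$ has kernel $\R\ell$, and let $V_0>0$ be the Euclidean volume. For small $\varepsilon>0$, let $H_\varepsilon$ be the Jacobian of $\ell\mapsto\alpha^T(\varepsilon\ell)$, the angles being computed in curvature $\kappa$. The rescaled Gram matrices $\varepsilon^{-2}g$ are analytic in $(\ell,\varepsilon^2)$ and equal the Euclidean ones at $\varepsilon=0$. So $H_\varepsilon=H_0+O(\varepsilon^2)$. By (\ref{schlaefli}),
$$H_\varepsilon(\ell,\ell)=2\kappa\,\frac{d}{d\varepsilon}\vol C_\kappa(T,\varepsilon\ell)=6\kappa V_0\,\varepsilon^2+O(\varepsilon^4)\,.$$
With respect to $\R\ell\oplus\ell^\perp$ the off-diagonal blocks are $O(\varepsilon^2)$. Hence
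$$\det H_\varepsilon=6\kappa V_0\,|\ell|^{-2}\det(H_0|_{\ell^\perp})\,\varepsilon^2+O(\varepsilon^4)\,,$$
which is nonzero for small $\varepsilon>0$. Now apply Corollary \ref{continuation}.
\end{pf}

Propositions \ref{rank0} and \ref{rank1} together prove Theorem \ref{rank}.

\section{Global rigidity}

\subsection{Recovering the edge lengths}

For $\kappa=0$, let $\A=(\R/2\pi\Z)^N$ and $\Theta=\alpha^T$. For $\kappa=\pm1$, let $\A=(\R/2\pi\Z)^N\times\R$ and $\Theta=(\alpha^T,\vol)$. To $\ell\in\R^N_+$ we associate the constant $1$-form
$$\eta_\ell=\sum_e\ell_e\,d\alpha_e-2\kappa\,dV$$
on $\A$. By Theorem \ref{rank} and (\ref{schlaefli}), there is an open set $U\subset\Len_\kappa(T)$ of full measure on which
\begin{equation}\label{image}
\operatorname{im}d_\ell\Theta=\ker\eta_\ell\,.
\end{equation}

\begin{Def}
A {\em competing family} is a real-analytic subset $Y$ of a second countable analytic manifold, together with analytic maps $\ell':Y\to\R^N_+$ and $\Theta':Y\to\A$, such that $\eta_{\ell'}(d\Theta')=0$ along every smooth curve in $Y$.
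\end{Def}

By (\ref{schlaefli}), $\Len_\kappa(T')$ is a competing family for every triangulation $T'$ with $N$ edges. For $\kappa\leq0$, so is the set of virtual structures on $T$.

\begin{lemma}\label{tangency}
Let $Y$ be a competing family. For almost every $\ell\in U$ and every $y\in Y$ with $\Theta'(y)=\Theta(\ell)$, there are a neighbourhood $U'$ of $\ell$ and a map $\varphi:U'\to Y$ with $\varphi(\ell)=y$ such that
$$\Theta'(\varphi(m))=\Theta(m)\quad\text{and}\quad\ell'(\varphi(m))=\mu(m)\,m\qquad\text{for all }m\in U'\,.$$
Here $\mu>0$, and $\mu=1$ if $\kappa\neq0$.
\end{lemma}
\begin{pf}
By the constant rank theorem, $U$ is covered by countably many open sets, each of which $\Theta$ maps submersively onto an embedded analytic hypersurface $Z\subset\A$. It suffices to consider one of them.

The set $\Theta'^{-1}(Z)$ is locally analytic, hence a countable union of analytic submanifolds $Y_j$, cf.~\cite{BM}. By Sard's theorem, almost every point of $Z$ is a regular value of all the maps $\Theta':Y_j\to Z$. Preimages of null sets under submersions are null, so $\Theta(\ell)$ is such a point for almost every $\ell$.

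Let $y\in Y_j$ lie over $\Theta(\ell)$. Let $\varphi$ be the composition of $\Theta$ with a local section of $Y_j\to Z$ through $y$. Then $\Theta'\circ\varphi=\Theta$, so $\eta_{\ell'(\varphi(m))}$ vanishes on the image of $d_m\Theta$. By (\ref{image}) it is a multiple of $\eta_m$. The factor is positive since lengths are positive. For $\kappa\neq0$ it equals $1$, by comparison of the coefficients of $dV$.
\end{pf}

\subsection{Recovering the triangulation}

\begin{prop}\label{combinatorics}
Let $T$ and $T'$ be triangulations with $N$ edges. If $\alpha^T\equiv\alpha^{T'}$ modulo $2\pi$ on a nonempty open subset of $\Len_\kappa(T)\cap\Len_\kappa(T')$, then there is a simplicial isomorphism $T\to T'$ respecting the numberings.
\end{prop}
\begin{pf}
Differentiation gives
$$\sum_{\sigma\in T}\frac{R_\sigma}{\sqrt{D_\sigma}}=\sum_{\sigma'\in T'}\frac{R_{\sigma'}}{\sqrt{D_{\sigma'}}}\,.$$
On each side the polynomials are pairwise non-proportional and the matrices are nonzero. By Lemma \ref{kummer}, every $D_\sigma$ is proportional to exactly one $D_{\sigma'}$, and conversely. By Lemma \ref{irreducible}, $\sigma$ and $\sigma'$ then have the same edges and the same faces, as sets of edge numbers.

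Matching the vertices opposite to corresponding faces gives an isomorphism $\sigma\to\sigma'$ which respects the numberings. On a face it matches the vertices opposite to equally numbered edges, so these isomorphisms agree across common faces. The tetrahedra containing a given vertex are connected through faces containing that vertex. We therefore obtain a well-defined simplicial map $T\to T'$, and the same construction yields its inverse.
\end{pf}

\noindent\textit{Proof of Theorem \ref{main} and of part 1 of Theorem \ref{curved}.}
Up to isomorphism there are finitely many triangulations $T'$ with $N$ numbered edges. Apply Lemma \ref{tangency} to each $Y=\Len_\kappa(T')$. For almost every $\ell$, any $\ell'$ with $\Theta'(\ell')=\Theta(\ell)$ is a multiple of $\ell$, equal to $\ell$ if $\kappa\neq0$. Moreover $\alpha^{T'}\equiv\alpha^T$ modulo $2\pi$ near $\ell$, where for $\kappa=0$ we use that angles are invariant under scaling. Proposition \ref{combinatorics} provides the isomorphism.

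It remains to find $f_T$ when $\kappa=0$. We have only used the angles modulo $2\pi$, and the functions $\exp(i\alpha_e)$ are semialgebraic over $\Q$. Consider the set of $\ell$ for which some $(T',\ell')$ has the same angles modulo $2\pi$ and violates the conclusion. By the Tarski--Seidenberg theorem \cite{BCR} it is semialgebraic over $\Q$. Having measure zero, it lies in the zero set of a nonzero rational polynomial.
\hfill q.e.d.

\subsection{Cone-angles less than $2\pi$}

Let $\kappa\leq0$. Let $C'$ be a cone-3-manifold of curvature $\kappa$ with cone-angles $<2\pi$, and let $h:(|T|,T^{(1)})\to(C',\Sigma')$ be a homeomorphism. We orient $C'$ by means of $h$. Every vertex of $T$ has valence $\geq4$, so the edges of $\Sigma'$ are the arcs $h(e)$. Let $\ell'$ and $\alpha'$ be their lengths and cone-angles. We wish to straighten the tetrahedra $h(\sigma)$.

The {\em ramification} of a cone-manifold is the metric completion of the universal cover of its smooth part. Let $\widehat C$ be the ramification of $C'$. We use the following theorem of D.~Panov and A.~Petrunin \cite[Section 3]{PP}: {\sl the ramification of a spherical cone-surface homeomorphic to $S^2$ with cone-angles $<2\pi$ is a ${\rm CAT}(1)$ space.}

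\begin{lemma}\label{cat}
$\widehat C$ is a ${\rm CAT}(\kappa)$ space.
\end{lemma}
\begin{pf}
A geodesic triangulation of $C'$ makes $\widehat C$ a polyhedral complex of curvature $\kappa$ with finitely many shapes. It is simply connected, since loops can be pushed off the singular set.

The space $|T|\setminus T^{(1)}$ retracts to the dual graph of $T$. The smooth part of a conical neighbourhood of a singular point corresponds to a connected subgraph, so its fundamental group injects. Hence the link of a singular point of $\widehat C$ is the ramification of the corresponding link in $C'$, and is ${\rm CAT}(1)$. A simply connected complex with finitely many shapes and ${\rm CAT}(1)$ links is ${\rm CAT}(\kappa)$, cf.~\cite[Thm.~II.5.4]{BH}.
\end{pf}

The developing map extends to a $1$-Lipschitz map $\dev:\widehat C\to\M$. It sends each lifted singular edge isometrically onto a geodesic segment.

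\begin{lemma}\label{hull}
If $\dev$ preserves distances on a set $A\subset\widehat C$, then it maps the convex hull of $A$ isometrically onto the convex hull of $\dev(A)$.
\end{lemma}
\begin{pf}
Let $a,b,c\in A$. Since $\dev$ is $1$-Lipschitz, it maps $[a,b]$ isometrically onto a segment. The image of $(a,b,c)$ is a comparison triangle. For $x\in[a,b]$, Lemma \ref{cat} thus gives
$$d(x,c)\leq d(\dev x,\dev c)\leq d(x,c)\,.$$
So $\dev$ preserves distances on $A\cup[a,b]$. The assertion follows by iteration.
\end{pf}

\begin{prop}\label{straight}
There is a virtual structure $y$ on $T$ with $\ell(y)=\ell'$, $\alpha(y)\equiv\alpha'$ modulo $2\pi$ and $V(y)=\vol C'$. If moreover $\ell'\in\Len_\kappa(T)$ and $\alpha^T(\ell')=\alpha'$, then $C'$ is isometric to $C_\kappa(T,\ell')$.
\end{prop}
\begin{pf}
Lift the topological tetrahedra $h(\sigma)$ to $\widehat C$. Any two vertices of a lift are joined by a singular edge, so $\dev$ preserves their distance. By Lemma \ref{hull}, the convex hull of the four vertices is a possibly flat tetrahedron, which we call {\em straight}. No three of its vertices lie on a geodesic, since a singular edge contains no third vertex. The developed quadruples thus define a virtual structure $y$ with $\ell(y)=\ell'$.

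Around a lift of $h(e)$ we have cylindrical coordinates with an angular variable $\theta\in\R$. The straight triangles containing this edge form a sequence $\Delta_k$, $k\in\Z$. Near an interior point of the edge, $\Delta_k$ lies in a half-plane $\theta=\theta_k$. The difference $\theta_{k+1}-\theta_k$ represents the signed dihedral angle of the intervening tetrahedron. If $n$ tetrahedra of $T$ contain $e$, then the meridian takes $\Delta_0$ to $\Delta_n$, so
\begin{equation}\label{sum}
\sum_{k=0}^{n-1}(\theta_{k+1}-\theta_k)=\alpha_e'\,.
\end{equation}
This shows $\alpha(y)\equiv\alpha'$.

The straight tetrahedra, parametrized by barycentric coordinates, define a map $s:|T|\to C'$. The geodesic homotopy in $\widehat C$ is equivariant, so $s$ is homotopic to $h$ and has degree one. Integrating its Jacobian gives $V(y)=\vol C'$.

Now assume $\ell'\in\Len_\kappa(T)$ and $\alpha^T(\ell')=\alpha'$, and let $C=C_\kappa(T,\ell')$. Then $s$ lifts to an equivariant map $\widehat s$ from the ramification of $C$ to $\widehat C$ which is isometric on each tetrahedron. The numbers $|\theta_{k+1}-\theta_k|$ are the dihedral angles of $C$ at $e$, and they add up to $\alpha'_e$. By (\ref{sum}), all differences $\theta_{k+1}-\theta_k$ are positive. Hence adjacent straight tetrahedra develop to opposite sides of their common face, and $\dev\circ\,\widehat s$ is a local isometry on the smooth part. Both maps are $1$-Lipschitz, so $\widehat s$ embeds small balls around smooth points isometrically.

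Suppose that the center of such a ball, of small radius $r$, were mapped to a singular point $x$. The image of the ball would meet the smooth part of $B_r(x)$ in a nonempty open and closed set. This smooth part is connected and has infinite volume, which is a contradiction.

Thus $s$ maps the smooth part of $C$ to the smooth part of $C'$, and $T^{(1)}$ to $\Sigma'$. On the smooth parts it is a proper local isometry, hence a covering. By equivariance it induces the same isomorphism of fundamental groups as $h$. It is therefore an isometry, and so is its extension to the completions.
\end{pf}

\noindent\textit{Proof of Theorem \ref{global} and of part 2 of Theorem \ref{curved}.}
Call $\ell\in\Len_\kappa(T)$ {\em exceptional} if there is a virtual structure $y$ with $\Theta'(y)=\Theta(\ell)$ such that $\ell(y)$ is not a multiple of $\ell$ in the case $\kappa=0$, or $\ell(y)\neq\ell$ in the case $\kappa=-1$. By Lemma \ref{tangency}, the exceptional set has measure zero. For $\kappa=0$ it is semialgebraic over $\Q$. After multiplying $f_T$ by a further nonzero polynomial, we may assume that $f_T$ vanishes on it.

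Let $\ell$ be non-exceptional with $\alpha^T_e(\ell)<2\pi$ for all $e$, so that the singular locus of $C=C_\kappa(T,\ell)$ is $T^{(1)}$. Let $C'$ have the same topological type and cone-angles as $C$, and the same volume if $\kappa=-1$. The first part of Proposition \ref{straight} yields a virtual structure $y$ with $\Theta'(y)=\Theta(\ell)$ and $\ell(y)=\ell'$. Hence $\ell'=\ell$, after rescaling $C'$ if $\kappa=0$. By the second part of Proposition \ref{straight}, $C'$ is isometric to $C$.
\hfill q.e.d.

\begin{thebibliography}{GTW}

\bibitem[AR]{AR} N.~Amenta, C.~Rojas, {\em Dihedral deformation and rigidity}, Comput.\ Geom.\ 90 (2020).

\bibitem[Bel]{Bel} G.~Belletti, {\em The volume conjecture for polyhedra implies the Stoker conjecture}, preprint, 2022.

\bibitem[BM]{BM} E.~Bierstone, P.~Milman, {\em Semianalytic and subanalytic sets}, Publ.\ Math.\ IH\'ES 67 (1988).

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\em Real Algebraic Geometry}, Springer, 1998.

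\bibitem[BLP]{BLP} M.~Boileau, B.~Leeb, J.~Porti, {\em Geometrization of 3-dimensional orbifolds}, Ann.\ of Math.\ 162 (2005).

\bibitem[BH]{BH} M.~Bridson, A.~Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[Con]{Con} R.~Connelly, {\em Generic global rigidity}, Discrete Comput.\ Geom.\ 33 (2005).

\bibitem[Glu]{Glu} H.~Gluck, {\em Almost all simply connected closed surfaces are rigid}, Lecture Notes in Math.\ 438, Springer, 1975.

\bibitem[GHT]{GHT} S.~Gortler, A.~Healy, D.~Thurston, {\em Characterizing generic global rigidity}, Amer.\ J.\ Math.\ 132 (2010).

\bibitem[GTT]{GTT} S.~Gortler, L.~Theran, D.~Thurston, {\em Generic unlabeled global rigidity}, Forum Math.\ Sigma 7 (2019).

\bibitem[GTW]{GTW} S.~Gortler, L.~Theran, M.~Winter, {\em A short polyhedral proof of Stoker's conjecture}, arXiv:2612.37511.

\bibitem[HK]{HK} C.~Hodgson, S.~Kerckhoff, {\em Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J.\ Differential Geom.\ 48 (1998).

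\bibitem[Izm]{Izm} I.~Izmestiev, {\em Examples of infinitesimally flexible 3-dimensional hyperbolic cone-manifolds}, J.\ Math.\ Soc.\ Japan 63 (2011).

\bibitem[Koj]{Koj} S.~Kojima, {\em Deformations of hyperbolic 3-cone-manifolds}, J.\ Differential Geom.\ 49 (1998).

\bibitem[LX]{LX} S.~Li, X.~Xiang, {\em Global dihedral rigidity of compact convex polyhedra in hyperbolic three-space}, arXiv:2612.26694.

\bibitem[LY]{LY} F.~Luo, T.~Yang, {\em Volume and rigidity of hyperbolic polyhedral 3-manifolds}, J.\ Topol.\ 11 (2018).

\bibitem[MM]{MM} R.~Mazzeo, G.~Montcouquiol, {\em Infinitesimal rigidity of cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra}, J.\ Differential Geom.\ 87 (2011).

\bibitem[Mil]{Mil} J.~Milnor, {\em The Schl\"afli differential equality}, Collected Papers, Vol.~1, Publish or Perish, 1994.

\bibitem[Mon]{Mon} G.~Montcouquiol, {\em Deformations of hyperbolic convex polyhedra and cone-3-manifolds}, Geom.\ Dedicata 166 (2013).

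\bibitem[PP]{PP} D.~Panov, A.~Petrunin, {\em Ramification conjecture and Hirzebruch's property of line arrangements}, Compos.\ Math.\ 152 (2016).

\bibitem[PW]{PW} J.~Porti, H.~Weiss, {\em Deforming Euclidean cone 3-manifolds}, Geom.\ Topol.\ 11 (2007).

\bibitem[WX]{WX} J.~Wang, Z.~Xie, {\em On Gromov's flat corner domination conjecture and Stoker's conjecture}, arXiv:2203.09511.

\bibitem[We1]{We1} H.~Weiss, {\em Local rigidity of 3-dimensional cone-manifolds}, J.\ Differential Geom.\ 71 (2005).

\bibitem[We2]{We2} H.~Weiss, {\em Global rigidity of 3-dimensional cone-manifolds}, J.\ Differential Geom.\ 76 (2007).

\bibitem[We3]{We3} H.~Weiss, {\em The deformation theory of hyperbolic cone-3-manifolds with cone-angles less than $2\pi$}, Geom.\ Topol.\ 17 (2013).

\bibitem[Yos]{Yos} K.~Yoshida, {\em Degeneration of 3-dimensional hyperbolic cone structures with decreasing cone angles}, arXiv:1909.06622.

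\end{thebibliography}

\end{document}
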